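\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\CC{{\cal C}}
\def\CX{{\cal X}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gd{\mathfrak{d}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ra{\rightarrow}
\def\link{\rightsquigarrow}
\def\ord{{\rm ord}\,}

\begin{document}

\title{The largest left quotient ring beyond the Artinian case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula proved that every ring $R$ has a largest left quotient ring $Q_l(R)=S_0(R)^{-1}R$, and that it is the classical left quotient ring whenever it is left Artinian. We obtain the same conclusion for several larger or different classes of rings. In particular, it holds if $Q_l(R)$ is a local Noetherian PI ring that has an uncountable residue ring or Krull dimension at most one. This is sharp: we construct a countable local Noetherian PI ring $R$ of Krull dimension two such that $Q_l(R)=R$ and $R$ has no classical quotient ring. The construction gives a clique of prime ideals that fails the intersection condition, and a clique $X$ for which $\CC(X)$ is not an Ore set. We also compute $S_0(R)$ by a transfinite procedure. For fully bounded Noetherian algebras over an uncountable field it takes at most $\omega$ steps. For countable Noetherian PI rings, the number of steps can be any countable ordinal.

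{\em Key Words: largest left quotient ring, classical quotient ring, Ore set, Noetherian PI ring, clique, intersection condition.}

{\em Mathematics subject classification 2020: 16U20, 16P40, 16P50, 16R20.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The Ore depth of a ring and the equality $Q_l(R)=Q_{cl}(R)$.
\item Admissible Noetherian rings.
\item A local Noetherian ring whose regular Ore sets consist of units.
\item The Ore depths of Noetherian PI rings.
\item Examples.
\end{enumerate}
\end{abstract}

\section{Introduction}

This paper has two goals. The first is to decide how far beyond the Artinian case the structure of the largest left quotient ring forces the classical left quotient ring to exist. The second is to compute the largest regular left Ore set.

Rings have an identity, and `Noetherian' without a side refers to both sides. A ring is {\em local} if it is simple Artinian modulo its Jacobson radical. We write $R^*$ for the units of a ring $R$, $\CC_R$ for its regular elements, and $Q_{cl}(R)=\CC_R^{-1}R$ for its classical left quotient ring when there is one.

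\medskip

{\bf Earlier results}. Bavula \cite[Theorems 2.1 and 2.8]{Bav} proved that every ring $R$ has a largest left Ore set $S_0(R)\subseteq\CC_R$, and that $Q_l(R):=S_0(R)^{-1}R$ satisfies
\begin{equation}\label{units}
S_0(Q_l(R))=Q_l(R)^*,\qquad S_0(R)=R\cap Q_l(R)^*.
\end{equation}
He deduced that if $Q_l(R)$ is semi-simple, or more generally left Artinian, then $Q_{cl}(R)$ exists and equals $Q_l(R)$ \cite[Theorem 2.9, Corollary 2.10]{Bav}. Later he obtained the same conclusion when $R$ is semi-prime and $Q_l(R)$ is left Noetherian, by showing that $Q_l(R)$ is then semi-simple \cite[Theorem 1.1]{Bav2}.

Small and Stafford \cite{SS} described $\CC_R$ for Noetherian $R$, and Stafford \cite{St82} characterized the Noetherian rings with $\CC_R=R^*$. The two-sided analogue of $S_0(R)$ was described for certain Noetherian rings by Michler and M\"uller \cite{MM}, and for affine Noetherian PI rings by M\"uller \cite{Mu85}.

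\medskip

{\bf Weakening the Artinian hypothesis}. Bavula's argument can be turned into an elementary criterion, valid for all rings (Theorem \ref{cohopf}). It has the following consequence.

\begin{itemize}
\item (Corollary \ref{classes}) {\em If $Q_l(R)$ is strongly $\pi$-regular (e.g. Artinian or perfect on one side), or is directly finite and either von Neumann regular or left self-injective, then $Q_{cl}(R)$ exists and equals $Q_l(R)$.}
\end{itemize}

The next theorem lies deeper, since an arbitrary local Noetherian ring may have many regular non-units. The {\em admissible} Noetherian rings are defined in Section \ref{ADM}. They include the fully bounded Noetherian (FBN) algebras over an uncountable field, the factor rings of enveloping algebras of finite-dimensional complex solvable Lie algebras, and the local Noetherian PI rings with uncountable residue ring.

\begin{itemize}
\item (Theorem \ref{local}) {\em Let $R$ be a ring such that $Q_l(R)$ is local. Then $Q_{cl}(R)$ exists and equals $Q_l(R)$ in each of the following cases:}
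\begin{enumerate}
\item {\em $Q_l(R)$ is an admissible Noetherian ring;}
\item {\em $Q_l(R)$ is a Noetherian ring of Krull dimension at most one;}
\item {\em $R$ is an admissible Noetherian ring.}
\end{enumerate}
\end{itemize}

One would like to replace `left Artinian' in Bavula's theorem by `local Noetherian', with no further hypothesis. This is false, even for PI rings and in the first dimension not covered above.

\begin{itemize}
\item (Theorem \ref{counter}) {\em There is a countable local Noetherian PI ring $R$ of Krull dimension two such that $Q_l(R)=R$ and $R$ has no classical quotient ring on either side.}
\end{itemize}

The examples in Section \ref{EX} show that `local' cannot be weakened to `semilocal', that left Noetherian PI algebras over $\C$ are not covered, and that direct finiteness is needed in Corollary \ref{classes}. We do not know whether Theorem \ref{local}.(1) holds for all Noetherian algebras over an uncountable field.

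\medskip

{\bf Cliques that cannot be localized}. In Jategaonkar's theory \cite{Jat}, localization at a clique requires the second layer condition and the intersection condition. Stafford \cite{St87} and Warfield \cite{War} verified the latter for large classes of algebras over an uncountable field. Whether every clique satisfies it is an old problem (see \cite{GW,Jat}), and we know of no earlier counterexample.

\begin{itemize}
\item (Corollary \ref{clique}) {\em There is a Noetherian PI ring with a clique that fails the intersection condition. There is also one with a clique $X$ such that $\CC(X)$ is neither left nor right Ore.}
\end{itemize}

{\bf Computing $S_0(R)$}. Remove from $\CC_R$ the elements at which the left Ore condition fails, and repeat transfinitely. The process ends at $S_0(R)$ (Theorem \ref{depth}). We call its length $d(R)$ the {\em Ore depth} of $R$.

\begin{itemize}
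\item (Theorem \ref{formula}) {\em If $R$ is admissible then $d(R)\leq\omega$ and $S_0(R)=\CC(X)$, where $X$ is the union of the left cliques of the Small--Stafford primes of $R$.}
\item (Theorem \ref{ordinals}) {\em The Ore depths of countable Noetherian PI rings are exactly the countable ordinals.}
\end{itemize}

The first statement is a one-sided result of the kind found in \cite{MM,Mu85}. The second shows that, without a cardinality hypothesis, no countable bound on the number of steps exists.

\medskip

{\bf Notation}:
\begin{itemize}
\item ${}'\CC_R:=\{c\in R\,|\,rc=0\Rightarrow r=0\}$ is the set of {\em left regular} elements;
\item for an ideal $P$, $\CC(P)$ is the set of elements that are regular modulo $P$;
\item for a set $X$ of prime ideals, $\CC(X):=\bigcap_{P\in X}\CC(P)$, and $\CC(\emptyset)$ is the whole ring;
\item for a prime ideal $P$ of a Noetherian ring $B$, $\Sigma_P$ is the simple Artinian quotient ring of $B/P$;
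\item $\dim$ is the classical Krull dimension.
\end{itemize}

\section{The Ore depth of a ring and the equality $Q_l(R)=Q_{cl}(R)$}

This section contains the elementary results that hold for arbitrary rings.

\medskip

{\bf The Ore depth}. For a multiplicative set $T$ of a ring $R$, let
$$\partial T:=\{s\in T\,|\,Tr\cap Rs\neq\emptyset\ \text{for all}\ r\in R\}.$$
Put $\CC_R^0:=\CC_R$, $\CC_R^{\alpha+1}:=\partial\CC_R^\alpha$, and $\CC_R^\alpha:=\bigcap_{\beta<\alpha}\CC_R^\beta$ for limit ordinals $\alpha$.

\medskip

{\it Definition}. The least ordinal $d=d(R)$ such that $\CC_R^d=\CC_R^{d+1}$ is the {\em Ore depth} of $R$.

\begin{theorem}\label{depth}
The sets $\CC_R^\alpha$ are multiplicative and $S_0(R)=\CC_R^{d(R)}$. In particular, $Q_{cl}(R)$ exists iff $d(R)=0$. If $R$ is countable then so is $d(R)$.
\end{theorem}

{\it Proof}. Let $s,s'\in\partial T$ and $r\in R$. Choose $t,t'\in T$ and $r',r''\in R$ with $tr=r's'$ and $t'r'=r''s$. Then $t'tr=r''ss'$, so $\partial T$ is multiplicative. The operation $\partial$ preserves inclusions, and $\partial T=T$ iff $T$ is left Ore. By induction, every $\CC_R^\alpha$ contains $S_0(R)$. As $\CC_R^{d(R)}$ is a regular left Ore set, it equals $S_0(R)$. Finally, every step before $d(R)$ removes an element of $R$. $\Box$

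\medskip

{\bf Left regular elements}. The next theorem isolates the property of Artinian rings that is used in \cite[Corollary 2.10]{Bav}, and adds a converse.

\begin{theorem}\label{cohopf}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item Every left regular element of $Q_l(R)$ is a unit.
\item $S_0(R)={}'\CC_R$.
\item $Q_{cl}(R)$ exists and ${}'\CC_R=\CC_R$.
\end{enumerate}
\end{theorem}

{\it Proof}. For $s\in S_0(R)$ and $r,c\in R$, we have $s^{-1}rc=0$ iff $rc=0$. So $c$ is left regular in $R$ iff it is left regular in $Q_l(R)$.

$(1\Rightarrow2)$ By (\ref{units}), ${}'\CC_R\subseteq R\cap Q_l(R)^*=S_0(R)$.

$(2\Rightarrow1)$ If $s^{-1}c$ is left regular then so is $c$. Hence $c\in S_0(R)$, and $s^{-1}c$ is a unit.

$(2\Leftrightarrow3)$ Use the inclusions $S_0(R)\subseteq\CC_R\subseteq{}'\CC_R$. $\Box$

\medskip

A ring $Q$ is {\em strongly $\pi$-regular} if the chain $Qq\supseteq Qq^2\supseteq\cdots$ stabilizes for every $q\in Q$. The condition is left-right symmetric \cite{Dis}, so it holds in rings that are perfect on either side. A ring is {\em directly finite} if $ab=1$ implies $ba=1$.

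\begin{corollary}\label{classes}
Suppose that $Q=Q_l(R)$ is strongly $\pi$-regular, or is directly finite and either von Neumann regular or left self-injective. Then $Q_{cl}(R)$ exists and equals $Q$.
\end{corollary}

{\it Proof}. Let $q\in Q$ be left regular. If $q^n=bq^{n+1}$ then $bq=1$, and $(qb-1)q=0$ gives $qb=1$. In the other two cases the monomorphism $Q\ra Q$, $a\mapsto aq$, splits. Hence $qb=1$ for some $b$, and $bq=1$ by direct finiteness. Now apply Theorem \ref{cohopf}. $\Box$

\section{Admissible Noetherian rings}\label{ADM}

Here we compute $S_0$ for admissible rings (Theorem \ref{formula}) and treat local largest left quotient rings (Theorem \ref{local}).

\medskip

{\bf Links and cliques}. Let $P$ and $P'$ be prime ideals of a Noetherian ring $B$. There is a {\em link} $P\link P'$ if, for some ideal $H$ with $PP'\subseteq H\subsetneq P\cap P'$, the bimodule $(P\cap P')/H$ is torsion-free as a left $B/P$-module and as a right $B/P'$-module. A {\em clique} is a connected component of the graph of links. The {\em left clique} of $P$ consists of $P$ and all $P'$ with $P\link\cdots\link P'$. A set $X$ of primes satisfies the {\em left intersection condition} if every left ideal that meets $\CC(P)$ for each $P\in X$ also meets $\CC(X)$.

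For the {\em second layer condition}, see \cite[Chapter 12]{GW}. It holds in FBN rings, and hence in Noetherian PI rings. We use it only through statements 4 and 5 of the following list of known results.

\begin{theorem}\label{known}
Let $B$ be a Noetherian ring.
\begin{enumerate}
\item {\rm \cite{SS}} $\CC_B=\CC(X_0)$ for a finite set $X_0$ of primes.
\item {\rm \cite{St87}} Every clique is countable.
\item {\rm \cite[Theorem 12.2]{GW}} If $P\link P'$ then there is a left module $N$ such that $U:=\{n\in N\,|\,Pn=0\}$ is essential in $N$ and torsion-free over $B/P$, and $N/U$ is a nonzero torsion-free $B/P'$-module.
\item {\rm (Jategaonkar; see \cite[Chapter 14]{GW})} If $B$ satisfies the second layer condition and $P\link P'$, then $\dim B/P=\dim B/P'$.
\item {\rm \cite[Theorem 7.1.5]{Jat}} If $B$ satisfies the second layer condition and a left clique $X$ satisfies the left intersection condition, then $\CC(X)$ is left Ore.
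\item {\rm (Lenagan; see \cite[4.1]{MR})} The largest Artinian left ideal of $B$ is also its largest Artinian right ideal. It is called the Artinian radical.
\item {\rm (Small; see \cite[4.1]{MR})} If $\CC(X)\subseteq\CC_B$ for the set $X$ of minimal primes, then $Q_{cl}(B)$ exists and is Artinian.
\end{enumerate}
\end{theorem}

We say that $B$ has {\em generic regularity} if, for each prime $\gp$ and each $c\in\CC(\gp)$, there is an ideal $\gb\supsetneq\gp$ such that $c\in\CC(P)$ for all primes $P\supseteq\gp$ with $P\not\supseteq\gb$. This holds if $B$ is FBN (take $\gb\subseteq Bc+\gp$). It also holds if all primes of $B$ are completely prime (take $\gb=BcB+\gp$).

\medskip

{\it Definition}. A Noetherian ring is {\em admissible} if it is either

(a) an algebra over an uncountable field that satisfies the second layer condition and has generic regularity, or

(b) a semilocal PI ring all of whose simple factor rings are uncountable.

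\medskip

In case (a), the next proposition is due to Stafford \cite{St87} and Warfield \cite{War}. In case (b) there need not be enough central elements for their argument, and we take them from a trace ring.

\begin{proposition}\label{inter}
Let $B$ be admissible.
\begin{enumerate}
\item Every countable set $X$ of primes satisfies the left intersection condition.
\item If $X$ is a non-empty finite union of left cliques then $\CC(X)$ is left Ore.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Let $I$ be a left ideal that meets $\CC(P)$ for each $P\in X$, and suppose that $I\cap\CC(X)=\emptyset$. Write $X_\ga:=\{P\in X\,|\,P\supseteq\ga\}$, and choose an ideal $\ga$ maximal such that $I\cap\CC(X_\ga)=\emptyset$. Then $X_\ga\neq\emptyset$ and $\ga=\bigcap X_\ga$. Let $\gp$ be a prime minimal over $\ga$, and let $\ga'$ be the intersection of the other such primes ($\ga'=B$ if there are none). Each $P\in X_\ga$ contains $\gp$ or $\ga'$.

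{\em Step 1: $I$ meets $\CC(\gp)$}. Otherwise $\Sigma_\gp I$ is a proper left ideal of $\Sigma_\gp$, so $Ib\subseteq\gp$ for some $b\in B\setminus\gp$. Since $\ga'b\not\subseteq\ga$, there is $P\in X_\ga$ with $\ga'b\not\subseteq P$. Then $Ib\subseteq\gp\subseteq P$ and $b\notin P$. Hence $I\cap\CC(P)=\emptyset$, a contradiction.

An element of a simple Artinian ring has only finitely many central eigenvalues, because the corresponding kernels are independent. This gives the following fact.

\smallskip

$(*)$ If $u,v\in\Sigma_P$ and one of them is a unit, then $u+zv$ is a unit for all but finitely many central elements $z$.

\smallskip

{\em Step 2: case (a)}. Take $c\in I\cap\CC(\gp)$, let $\gb$ be given by generic regularity, and put $\gd:=\ga+\ga'\gb\supsetneq\ga$. By maximality of $\ga$, there is $s\in I\cap\CC(X_\gd)$. Moreover, $c\in\CC(P)$ for $P\in X_\ga\setminus X_\gd$. By $(*)$, $s+zc\in I\cap\CC(X_\ga)$ for all but countably many scalars $z$, a contradiction.

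{\em Step 3: case (b), the trace ring}. Put $\overline B:=B/\gp$. By \cite[13.9]{MR}, there is a central subring $O$ of $\Sigma_\gp$ with these properties: each element of $\overline B$ is integral over $O$; the ring $B':=O\overline B$ is a finitely generated $\overline B$-module; and $B'$ and $\overline B$ have a common nonzero ideal.

Let $J$ be the Jacobson radical of $\overline B$. By Nakayama's Lemma, every maximal ideal of $B'$ contains the ideal $JB'$. Since $B'/JB'$ is Artinian, $B'$ has only finitely many maximal ideals $\gm_1,\ldots,\gm_r$. By Kaplansky's Theorem, the centre of $\overline B/J$ is a finite product of uncountable fields. So it contains an uncountable set whose pairwise differences are units. In $B'/\gm_i$ these elements are distinct, belong to the centre (a field), and are integral over the image of $O$. Therefore $H_i:=O\cap\gm_i$ has uncountable index in $O$.

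It follows that $O$ is not a countable union of cosets of $H_1,\ldots,H_r$. We use B.~H.~Neumann's covering argument. Given such a covering, some coset of $H_r$ does not occur in it, and so is covered by countably many cosets of $H_1,\ldots,H_{r-1}$. By translation, the same is true of every coset of $H_r$. Thus $H_r$ can be eliminated, and induction gives a contradiction.

{\em Step 4: case (b), conclusion}. By Step 1, the image of $\ga'I$ is an essential left ideal of $\overline B$. In a prime PI ring, each essential left ideal contains a nonzero ideal, and each nonzero ideal contains a nonzero central element \cite[13.6]{MR}. Hence there is $c\in\ga'I$ whose image $\overline c$ is nonzero, is central, and satisfies $O\overline c\subseteq\overline B$. Put $\gd:=\ga+BcB\supsetneq\ga$ and take $s\in I\cap\CC(X_\gd)$. For $z\in O$, choose $b_z\in B$ with image $z\overline c$. Then $s_z:=s+b_zc\in I\cap\CC(X_\gd)$.

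Let $P\in X_\ga\setminus X_\gd$. Then $c\notin P$, so $P\supseteq\gp$ and $c$ becomes a central unit of $\Sigma_P$. Since $B'\subseteq\overline B[\overline c^{\,-1}]$, the map $\overline B\ra\Sigma_P$ extends to $\pi:B'\ra\Sigma_P$, and $\pi(O)$ is central. The image of $s_z$ is $\pi(\overline s)+\pi(z)\pi(\overline c)^2$. By $(*)$, the $z$ with $s_z\notin\CC(P)$ lie in finitely many cosets of $O\cap\ker\pi$, and this subgroup is contained in some $H_i$. By Step 3, some $s_z$ belongs to $\CC(X_\ga)$, a contradiction.

2. The set $X$ is countable by Theorem \ref{known}.(2). Let $s\in\CC(X)$ and $r\in B$. By statement 1 and Theorem \ref{known}.(5), the left ideal $\{t\,|\,tr\in Bs\}$ meets $\CC(X')$ for each left clique $X'\subseteq X$. By statement 1, it meets $\CC(X)$. $\Box$

\medskip

{\bf The set $S_0(B)$}.

\begin{theorem}\label{formula}
Let $B$ be admissible, let $\CC_B=\CC(X_0)$ with $X_0$ finite, and let $X$ be the union of the left cliques of the members of $X_0$. Then $S_0(B)=\CC_B^\omega=\CC(X)$. In particular, $d(B)\leq\omega$.
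\end{theorem}

{\it Proof}. By Proposition \ref{inter}.(2), $\CC(X)\subseteq S_0(B)\subseteq\CC_B^\omega$. The inclusion $\CC_B^\omega\subseteq\CC(X)$ follows by induction from this claim: {\em if $T\subseteq\CC(P)$ is multiplicative and $P\link P'$, then $\partial T\subseteq\CC(P')$.}

Take $U\subseteq N$ as in Theorem \ref{known}.(3). Let $E$ be the injective hull of $N$, and let $s\in\partial T$. Suppose that $se=0$ with $0\neq e\in E$. Choose $r\in B$ with $0\neq re\in U$, and $t\in T$ with $tr\in Bs$. Then $tre=0$, although $U$ is torsion-free. So $s$ acts injectively on $E$.

The $B/P$-module $E_1:=\{e\in E\,|\,Pe=0\}$ is injective, hence $sE_1=E_1$. Thus $s$ acts injectively on $E/E_1$, which contains $N/U$. The prime Noetherian ring $B/P'$ embeds, as a left module, in a finite direct sum of copies of any nonzero torsion-free module. So left multiplication by $s$ is injective on $B/P'$, and therefore $s\in\CC(P')$. $\Box$

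\medskip

{\bf Local largest left quotient rings}. The next lemma is in the spirit of \cite{SS,St82}.

\begin{lemma}\label{socle}
Let $B$ be a Noetherian ring with zero Artinian radical. Then $\CC(X_0)\subseteq\CC_B$ for some finite set $X_0$ of primes with non-Artinian factor rings.
\end{lemma}

{\it Proof}. The lemma is trivial for the zero ring. By Noetherian induction, we may assume it for the proper factor rings of $B$. Choose a nonzero ideal $H$ whose left annihilator $P$ is as large as possible. Then shrink $H$ to a nonzero ideal whose right annihilator $P'$ is as large as possible. The ideals $P$ and $P'$ are prime, and their factor rings are not Artinian, as $H$ is not.

The torsion submodule of the left $B/P$-module $H$ is an ideal. Being finitely generated on the right, it is annihilated by a single element of $\CC(P)$. So it is zero, by the choice of $P$. Likewise, $H$ is torsion-free over $B/P'$.

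Let $H'/H$ be the Artinian radical of $B/H$. Let $X_0$ consist of $P$, $P'$ and the preimages of the primes that the lemma provides for $B/H'$. If $c\in\CC(X_0)$ then the right annihilator of $c$ lies in $H'$ and has zero intersection with $H$. It is therefore Artinian, and so zero. The same argument applies to the left annihilator. $\Box$

\begin{theorem}\label{local}
Let $R$ be a ring such that $Q=Q_l(R)$ is local. Then $S_0(R)=\CC_R$ and $Q_{cl}(R)=Q$ in each of the following cases:
\begin{enumerate}
\item $Q$ is an admissible Noetherian ring;
\item $Q$ is Noetherian and $\dim Q\leq1$;
\item $R$ is an admissible Noetherian ring.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $J$ be the Jacobson radical of $Q$. It is the only maximal ideal.

1 and 2. {\em Step 1: the Artinian radical of $Q$ is nonzero}. Suppose that it is zero, and take $X_0$ from Lemma \ref{socle}. Then $J\notin X_0$.

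In case 1, let $X$ be the union of the left cliques of the members of $X_0$. By Theorem \ref{known}.(4), $J\notin X$. So $J$ meets $\CC(P)$ for each $P\in X$. By Proposition \ref{inter}, $\CC(X)$ is a regular left Ore set that meets $J$. This contradicts $S_0(Q)=Q^*$.

In case 2, the members of $X_0$ are minimal primes. By Theorem \ref{known}.(7) and (\ref{units}), $Q=Q_{cl}(Q)$ is Artinian, again a contradiction.

{\em Step 2: left regular elements of $Q$ are units}. By Step 1, the ideal $H:=\{h\in Q\,|\,hJ=0\}$ is nonzero. Its right annihilator is $J$. If $q\notin Q^*$ then $bq\in J$ for some $b\notin J$. Thus $Hb\neq0$ and $Hbq=0$, so $q$ is not left regular. Theorem \ref{cohopf} finishes the proof in these cases.

3. Write $\CC_R=\CC(X_0)$ and $S_0(R)=\CC(X)$ as in Theorem \ref{formula}. Choose $P\in X_0$ with $\dim R/P$ maximal. By Theorem \ref{known}.(4), no other member of $X$ contains $P$. The map $R\ra\Sigma_P$ extends to $\pi:Q\ra\Sigma_P$.

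For $c\in\CC(P)$, the left ideal $Rc+P$ meets $\CC(P')$ for every $P'\in X$. By Proposition \ref{inter}.(1), it meets $S_0(R)$, and hence $\pi(c)^{-1}\in\pi(Q)$. So $\pi$ is surjective and $\ker\pi=J$. The elements of $\CC_R\subseteq\CC(P)$ are thus units modulo $J$. Therefore $\CC_R\subseteq R\cap Q^*=S_0(R)$. $\Box$

\section{A local Noetherian ring whose regular Ore sets consist of units}

In this section we show that Theorem \ref{local} fails without admissibility. We take the ring of algebraic power series in two variables and find five finite endomorphisms that connect all its primes of height one. These endomorphisms are then turned into links. Twisted bimodules are a standard source of links, cf.\ \cite{Jat,Mu76}.

\medskip

{\bf Trivial extensions}. Let $A$ be a commutative ring. Consider finitely many triples $(D_i,\lambda_i,\rho_i)$, where $D_i$ is a commutative domain, $\lambda_i,\rho_i:A\ra D_i$ are ring homomorphisms, and $\bigcap_i\ker\lambda_i=0$. Make $D_i$ an $A$-bimodule by $a\cdot d\cdot b:=\lambda_i(a)d\rho_i(b)$. Put
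\begin{equation}\label{triv}
M:=\bigoplus_iD_i,\qquad R:=A\oplus M,\qquad M^2=0.
\end{equation}
The ring $R$ satisfies the identity $[x_1,x_2][x_3,x_4]=0$. Its primes are the ideals $\gp+M$ with $\gp$ prime in $A$, and $R^*=A^*+M$. If $A$ is Noetherian and all $\lambda_i$ (resp.\ all $\rho_i$) are finite, then $R$ is left (resp.\ right) Noetherian.

\begin{lemma}\label{trivlem}
For the ring (\ref{triv}), $\CC_R^\alpha=T_\alpha+M$, where the sets $T_\alpha\subseteq A$ are given by
\begin{align*}
T_0&=\{s\in A\,|\,\lambda_i(s)\neq0\ \text{and}\ \rho_i(s)\neq0\ \text{for all}\ i\},\\
T_{\alpha+1}&=\{s\in T_\alpha\,|\,\lambda_i(T_\alpha)\cap D_i\rho_i(s)\neq\emptyset\ \text{for all}\ i\},
\end{align*}
and by intersection at limit ordinals.
\end{lemma}

{\it Proof}. Let $s\in A$ and $m_0\in M$. If $s\notin T_0$ then $s+m_0$ annihilates some $D_i$ on one side. If $s\in T_0$ then $s$ acts injectively on both sides of $A$ and $M$, so $s+m_0$ is regular. This settles $\alpha=0$. Limit steps are clear.

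Let $s+m_0\in\CC_R^{\alpha+1}$, and let $1_i$ be the identity of $D_i$. Then $t\cdot1_i=(a+m)(s+m_0)$ for some $t\in T_\alpha$, $a\in A$ and $m\in M$. This forces $a=0$ and $\lambda_i(t)\in D_i\rho_i(s)$. So $s\in T_{\alpha+1}$.

Conversely, let $s\in T_{\alpha+1}$. Taking a product over $i$, we find $t\in T_\alpha$ with $tM\subseteq Ms=M(s+m_0)$. For all $a\in A$ and $m\in M$,
$$ts(a+m)=ta(s+m_0)+t(sm-am_0)\in R(s+m_0).\quad\Box$$

{\bf Algebraic power series}. Let $K$ be an algebraic closure of $\Q(t_i\,|\,i\in\Z)$, where the $t_i$ are indeterminates. Let $V\subseteq K[[x]]$ and $A\subseteq K[[x,y]]$ be the rings of series that are algebraic over $K(x)$ and $K(x,y)$, respectively. The ring $A$ is the henselization of $K[x,y]_{(x,y)}$ \cite[\S44]{Nag}. It is a countable regular local ring of dimension two, and we denote its maximal ideal by $\gm$.

For $f\in V$, the substitution $\theta_f:a(x,y)\mapsto a(x,y+xf)$ is an automorphism of $K[[x,y]]$. It maps $V[y]$, and hence $A$, onto itself. We have $\theta_f\theta_g=\theta_{f+g}$.

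The next proof uses a shift, as do the familiar embeddings of countable groups in finitely generated ones, cf.\ \cite{Gal}.

\begin{lemma}\label{fg}
There are automorphisms $\sigma$ and $\tau$ of the ring $A$ such that the group $G$ generated by $\sigma$, $\tau$ and $\theta_{t_0}$ contains $\theta_f$ for all $f\in V$.
\end{lemma}

{\it Proof}. {\em Step 1: the automorphism $\sigma$}. Extend $t_i\mapsto t_{i+1}$ to an automorphism $\sigma$ of $K$, and let it act on the coefficients of series. Let $K_-\subseteq K$ be the algebraic closure of $\Q(t_i\,|\,i<0)$. Let $V_-=\{f_0,f_1,\ldots\}$ be the ring of series in $K_-[[x]]$ that are algebraic over $K_-(x)$.

If $f\in V$ then $\sigma^{-n}(f)$ is algebraic over $K_-(x)$ for large $n$. Its coefficients then lie in $K_-$, as the field of Puiseux series over $K_-$ is algebraically closed. So $V=\bigcup_n\sigma^n(V_-)$.

{\em Step 2: the automorphism $\tau$}. The constant terms of the series $t_i+f_i$, $i\geq0$, form a transcendence basis of $K$ over $K_-$. Hence $t_i\mapsto t_i+f_i$ defines a $K_-$-homomorphism $K_-(t_0,t_1,\ldots)\ra K[[x]]$. By Hensel's Lemma it extends to $\iota:K\ra K[[x]]$. Modulo $x$, the image of $\iota$ is an algebraically closed field that contains $K_-$ and a transcendence basis over it. So $\iota$ induces an automorphism of $K$.

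It follows that $\tau(\sum a_nx^n):=\sum\iota(a_n)x^n$ is an automorphism of $K[[x]]$. It fixes $V_-$ pointwise and maps $V_-[t_0,t_1,\ldots]$ onto itself. Extend $\tau$ to $K[[x]][[y]]$ coefficientwise. The ring $A$ consists of the series that are algebraic over $V_-[t_0,t_1,\ldots][y]$, so $\tau(A)=A$.

{\em Step 3}. For $\gamma\in\{\sigma^{\pm1},\tau\}$ we have $\gamma\theta_f\gamma^{-1}=\theta_{\gamma(f)}$. So $\{f\in V\,|\,\theta_f\in G\}$ is an additive group that is stable under $\sigma^{\pm1}$ and $\tau$. It contains $t_0$, hence all $t_i$, hence all $f_i=\tau(t_i)-t_i$. By Step 1, it is $V$. $\Box$

\medskip

Let $\nu(a):=a(y,x)$ and $\psi(a):=a(x,y^2)$. Separating even and odd powers of $y$ gives $A=\psi(A)\oplus y\psi(A)$. Thus
$$\Phi:=\{\sigma,\tau,\theta_{t_0},\nu,\psi\}$$
is a set of finite injective endomorphisms of $A$.

\begin{proposition}\label{connect}
Let $X$ be a set of primes of $A$ with $yA\in X$. Suppose that
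\begin{equation}\label{inv}
\gp\in X\Longleftrightarrow\phi^{-1}(\gp)\in X
\end{equation}
for all primes $\gp$ and all $\phi\in\Phi$. Then $X$ contains every prime of height one.
\end{proposition}

{\it Proof}. An {\em arc} is a pair $(u,v)\neq(0,0)$ of elements of $zK[[z]]$ that are algebraically dependent over $K$. It defines a prime $\gp(u,v):=\{a\in A\,|\,a(u,v)=0\}\neq\gm$.

{\em Step 1: every prime of height one comes from an arc}. Such a prime has the form $aA$, because $A$ is factorial. By the Newton--Puiseux Theorem, $a(u,v)=0$ for some $u,v\in zK[[z]]$, not both zero. Since $a$ is algebraic, $aA$ contains a nonzero polynomial. So $(u,v)$ is an arc, and $aA=\gp(u,v)$ since $\dim A=2$.

{\em Step 2: three moves}. Write $(u,v)\sim(u',v')$ if the two primes both lie in $X$ or both lie outside $X$. The automorphisms that satisfy (\ref{inv}) form a group. By Lemma \ref{fg}, this group contains every $\theta_f$. Therefore
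$$(u,v)\sim(v,u),\qquad(u,v)\sim(u,v^2),\qquad(u,v)\sim(u,v+h(u))\quad(h\in xV).$$
Suppose that $m:=\ord u$ and $n:=\ord v$ are finite and that $n>2m$. Then $v':=u(\sqrt{1+v/u^2}-1)$ has order $n-m$, and $(u+v')^2=u^2+v$. Hence
\begin{equation}\label{subtract}
(u,v)\sim(u,u^2+v)\sim(u,u+v')\sim(u,v').
\end{equation}

{\em Step 3: $\gp(u,v)\in X$ for every arc}. We use induction on $m=\min(\ord u,\ord v)$, and may assume that $m=\ord u$. As long as the order of $v$ is a finite multiple of $m$, we can raise it by subtracting a scalar multiple of a power of $u$. There are two possible outcomes.

The first is that $v=h(u)$ for some $h\in xK[[x]]$. An algebraic relation between $u$ and $v$ is then a relation between $x$ and $h$, so $h\in xV$. Thus $(u,v)\sim(u,0)$, and $\gp(u,0)=yA\in X$.

The second is that, after finitely many subtractions, $\ord v=jm+r$ with $0<r<m$. Choose $e$ with $2^er>m$. Replace $v$ by $v^{2^e}$, which has order $2^er+2^ejm$. Now apply (\ref{subtract}) exactly $2^ej$ times. This is allowed, since before each application the order is at least $2^er+m>2m$. The result has order $2^er$, so it equals $w^{2^e}$ for a series $w$ of order $r$. All these series are algebraic over $K(u)$. Hence $(u,v)\sim(u,w)$, and the induction hypothesis applies because $r<m$. $\Box$

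\medskip

{\bf The ring}. Let $\pi:A\ra A/yA$ be the natural map. Let $R$ be the ring (\ref{triv}) defined by the triples
$$(A/yA,\pi,\pi),\qquad(A,{\rm id},\phi),\qquad(A,\phi,{\rm id})\qquad(\phi\in\Phi).$$

\begin{theorem}\label{counter}
The ring $R$ is a countable local Noetherian PI ring of Krull dimension two. Every regular left or right Ore set of $R$ consists of units, but $\CC_R\neq R^*$. So $Q_l(R)=R$, and $R$ has no classical quotient ring on either side.
\end{theorem}

{\it Proof}. The first assertion follows from the construction. Interchanging $\lambda_i$ and $\rho_i$ permutes the triples, so $R\simeq R^{op}$ and it suffices to consider left Ore sets. By Lemma \ref{trivlem}, $\CC_R=(A\setminus yA)+M$. In particular, $x$ is a regular non-unit.

Write $S_0(R)=T+M$, where $T=T_{d(R)}=T_{d(R)+1}$. Let $X$ be the set of primes of $A$ that are disjoint from $T$. Then $yA\in X$. For $s\in T$ and $\phi\in\Phi$, Lemma \ref{trivlem} provides $t,t'\in T$ with
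$$t\in A\phi(s),\qquad\phi(t')\in As.$$
If $s\in\phi^{-1}(\gp)$ then $t\in\gp$. If $s\in\gp$ then $t'\in\phi^{-1}(\gp)$. So (\ref{inv}) holds, and $T$ meets no prime of height one. Every non-unit of $A$ lies in such a prime. Hence $T\subseteq A^*$ and $S_0(R)=R^*$. $\Box$

\begin{corollary}\label{clique}
\begin{enumerate}
\item The primes $\gp+M$ of $R$, where $\gp$ has height one, form a clique $X$. It satisfies neither the left nor the right intersection condition.
\item There is a countable Noetherian PI ring with a clique $X'$ such that $\CC(X')$ is neither left nor right Ore.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. Let $\gp$ be a prime of $A$ and $\phi\in\Phi$. Put $\gp':=\phi^{-1}(\gp)$, $P:=\gp+M$ and $P':=\gp'+M$. Write $M=D\oplus M_1$, where $D$ belongs to the triple $(A,{\rm id},\phi)$ and $M_1$ is the sum of the other summands. Then $H:=(\gp\cap\gp')+\gp D+M_1$ is an ideal containing $PP'$. The bimodule $(P\cap P')/H=D/\gp D$ is the domain $A/\gp$, on which $A/\gp'$ acts through the embedding induced by $\phi$. So $P\link P'$.

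By Proposition \ref{connect}, the clique of $yA+M$ contains $X$. By Theorem \ref{known}.(4), it equals $X$. The ideal $\gm+M$ meets $\CC(P)$ for each $P\in X$, but it does not meet $\CC(X)=R^*$.

2. Replace $A$ by $A\times K$, and compose the maps in the old triples with the projection onto $A$. Add the triples $(K,\varepsilon_1,\varepsilon_2)$ and $(K,\varepsilon_2,\varepsilon_1)$, where $\varepsilon_1(a,b)=a(0,0)$ and $\varepsilon_2(a,b)=b$. Let $R'=(A\times K)\oplus M'$ be the resulting ring. As in statement 1, its primes with one-dimensional factor ring form a clique $X'$, and $\CC(X')=(A^*\times K)+M'$.

The idempotent $e=(1,0)$ belongs to $\CC(X')$. Let $r\in M'$ be the element $1$ of the summand $(K,\varepsilon_1,\varepsilon_2)$. Then $re=0$, and $tr\neq0$ for all $t\in\CC(X')$. If $tr\in R'e$ then $tr=tre=0$, which is impossible. So $\CC(X')$ is not left Ore. By symmetry, it is not right Ore. $\Box$

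\section{The Ore depths of Noetherian PI rings}

This section shows that the bound $d(R)\leq\omega$ of Theorem \ref{formula} fails for countable rings as badly as Theorem \ref{depth} allows.

\medskip

{\bf Rings defined by semi-affine maps}. Let $K$ be an algebraically closed field, $Z$ a finite disjoint union of spaces $K^n$, and $A$ the ring of polynomial functions on $Z$. Write $V(a)$ for the zero set of $a\in A$. A {\em flat} is an affine subspace of one of the components of $Z$.

A bijection $g:F\ra F'$ of flats is {\em semi-affine} if it consists of an automorphism $\gamma$ of $K$, applied to the coordinates, followed by an affine map. Such a map defines a triple
$$(K[F],\lambda,\rho),\qquad\lambda(a):=a|_F,\qquad\rho(a):=\gamma^{-1}\circ a\circ g.$$
Both $\lambda$ and $\rho$ are surjective, and the zero set of $\rho(a)$ is $g^{-1}(V(a))$.

Take finitely many semi-affine maps whose domains include all components of $Z$. Then (\ref{triv}) is a Noetherian PI ring, which is countable if $K$ is. By Lemma \ref{trivlem} and the Nullstellensatz, for $s\in T_\alpha$ we have
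\begin{equation}\label{rule}
s\in T_{\alpha+1}\Longleftrightarrow\text{for each map $g$, some $t\in T_\alpha$ vanishes on }g^{-1}(V(s)).
\end{equation}

Let $\CX_0$ be the set of domains and images of the maps. Let $\CX_{n+1}$ consist of $\CX_n$ and the flats $g(F)$, where $F\in\CX_n$ lies in the domain of a map $g$. These sets are finite, and
\begin{equation}\label{finite}
T_n=\{a\in A\,|\,a|_F\neq0\ \text{for all}\ F\in\CX_n\}\qquad(n<\omega).
\end{equation}
Indeed, this is clear for $n=0$. If it holds for $n$ then, by prime avoidance, some $t\in T_n$ vanishes on $g^{-1}(V(s))$ iff that closed set contains no member of $\CX_n$. By (\ref{rule}), this gives (\ref{finite}) for $n+1$.

\begin{theorem}\label{ordinals}
An ordinal is the Ore depth of a countable Noetherian PI ring iff it is countable. The ring can be chosen of Krull dimension at most three.
\end{theorem}

{\it Proof}. Necessity is part of Theorem \ref{depth}. For a finite ordinal $n$, take $Z=K=\overline{\Q}$ with two maps: the identity of the point $1$, and multiplication by a root of unity of order $n+1$. By (\ref{finite}), the depth is $n$. It remains to realize $\omega+\beta$ for each countable ordinal $\beta$.

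Let $k=\overline{\Q}$, and let $K$ be an algebraic closure of $k(t_n,t_n'\,|\,n\in\Z)$, where the $t_n,t_n'$ are indeterminates. Put $p_n:=(t_n,t_n')\in K^2$, and choose a $k$-automorphism $\sigma$ of $K$ with $\sigma(p_n)=p_{n+1}$. Let $\Gamma\subseteq K^2$ be the set of points whose two coordinates are algebraically independent over $k$.

{\em Step 1: there are a $k$-automorphism $\eta$ and a point $q_0$ with $\Gamma=\{\sigma^{-n}\eta^j(q_0)\,|\,n,j\geq0\}$}. Enumerate $\Gamma$. Applying a suitable non-negative power of $\sigma$ to the $j$-th point, we obtain a point $q_j$ that is algebraic over $k(p_n\,|\,n\in N_j)$, where $N_0,N_1,\ldots$ are disjoint finite sets of positive integers. The coordinates of all the $q_j$ are then algebraically independent. The field $K$ has countably infinite transcendence degree over both $k(q_0,q_1,\ldots)$ and $k(q_1,q_2,\ldots)$. So $q_j\mapsto q_{j+1}$ extends to a $k$-automorphism $\eta$, as required.

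{\em Step 2: a family of lines}. Choose distinct rational numbers $r_\xi$, $\xi\leq\beta$. For $\zeta<\xi\leq\beta$, let $L_{\xi\zeta}\subseteq K^2$ be the line through $(r_\xi,0)$ and $(r_\zeta,1)$. Put $H_i:=K\times\{i\}$ for $i=0,1$. Let $Y$ be the set of points of $k^2$ that lie neither on $H_0$ nor on any $L_{\xi\zeta}$. We claim that {\em the irreducible curves disjoint from $\Gamma\cup Y$ are exactly $H_0$ and the lines $L_{\xi\zeta}$.}

These lines are clearly disjoint from $\Gamma\cup Y$. Let $C$ be any other irreducible curve. It is defined over a finitely generated extension of $k$, and it has a $K$-point that is generic over this extension. If that point is not in $\Gamma$, then $C$ lies in a curve over $k$, and so is defined over a number field $k_0$. The lines above are defined over $\Q$, so they meet $C$ in points of degree at most $\deg C$ over $k_0$. But $C$ has $k$-points of arbitrarily large degree. Hence $C$ meets $Y$, and the claim follows.

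{\em Step 3: the maps}. Write $Y=\{y_0,y_1,\ldots\}$ and put $y_n:=(0,0)$ for $n<0$. The coordinates of the points $p_n+y_n$ form a transcendence basis of $K$ over $k$. So there is a $k$-automorphism $\tau$ with $\tau(p_n+y_n)=p_{n+1}+y_{n+1}$ for all $n$.

Let $Z:=\Pi\sqcup W\sqcup W'$, where $\Pi=K^2$ and $W$, $W'$ are copies of $K^2\times K$. Let $R$ be the ring defined by the identity maps of the points $q_0\in\Pi$ and $(p_0+y_0,0)\in W$, together with
$$\begin{array}{ll}
\sigma^{-1},\ \eta:\Pi\ra\Pi,&\\
g_1:W\ra W,&(z,c)\mapsto(\tau(z),\tau(c)+1),\\
g_2:W\ra W',&(z,c)\mapsto(z,c),\\
g_3:W'\ra W',&(z,c)\mapsto(\sigma^{-1}(z),\sigma^{-1}(c)-1),\\
g_4:K^2\times\{0\}\ (\subseteq W')\ra\Pi,\quad&(z,0)\mapsto z-p_0,\\
g_5:H_0\ra H_1,&(c,0)\mapsto(c,1).
\end{array}$$

{\em Step 4: the set $T_\omega$}. The one-point flats in $\bigcup_n\CX_n$ form the set $\Omega$ given by
$$\Omega\cap W=\{(p_n+y_n,n)\,|\,n\geq0\},\qquad\Omega\cap W'=\{(p_m+y_n,m)\,|\,n\geq0,\ m\leq n\},$$
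$$\Omega\cap\Pi=\Gamma\cup Y.$$
The other flats are $\Pi$, $W$, $W'$, $H_0$, $H_1$ and the planes $K^2\times\{m\}\subseteq W'$ for integers $m\leq0$. All of them except $H_0$ meet $\Omega$. By (\ref{finite}) and Step 2, $T_\omega=U_0$, where
$$U_\alpha:=\{a\in A\,|\,V(a)\cap\Omega=\emptyset,\ \text{and $V(a)\cap\Pi$ is a finite union of lines $L_{\xi\zeta}$ with $\zeta\geq\alpha$}\}.$$
The empty union is allowed. For $\zeta\geq\alpha$, the set $U_\alpha$ contains a function whose zero set is exactly $L_{\xi\zeta}$.

For finite $n$, prime avoidance gives an element of $T_n$ that vanishes at a point of $\Gamma$ not in $\CX_n$. So $T_n\neq T_\omega$, and $d(R)\geq\omega$.

{\em Step 5: $T_{\omega+\alpha}=U_\alpha$ for all $\alpha$}. We use induction, and limit steps are clear. Assume the equality for $\alpha$, and let $s\in U_\alpha$. For each map other than $g_5$, there is an element $t\in U_\alpha$ as required in (\ref{rule}):
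\begin{itemize}
\item For the two identity maps, take $t=1$.
\item For $\sigma^{-1}$ and $\eta$, take $t=s$. These maps preserve each line $L_{\xi\zeta}$.
\item For $g=g_1,g_2,g_3$, take $t=\rho(s)$ on the domain of $g$ and $t=1$ elsewhere. Then $V(t)=g^{-1}(V(s))$ misses $\Omega$, since $g$ sends points of $\Omega$ into $\Omega$.
\item For $g_4$, take $t(z,c)=s(z-p_0)$ on $W'$ and $t=1$ elsewhere. The point $p_m-p_0+y_n$ lies in $Y$ if $m=0$, and in $\Gamma$ otherwise. So $V(t)$ misses $\Omega$.
\end{itemize}
It remains to consider $g_5$. The set $g_5^{-1}(V(s))$ consists of the points $(r_\zeta,0)$ such that $L_{\xi\zeta}\subseteq V(s)$ for some $\xi$. The lines of our family through $(r_\zeta,0)$ are the $L_{\zeta\zeta'}$ with $\zeta'<\zeta$. One of them has $\zeta'\geq\alpha$ iff $\zeta\geq\alpha+1$. Hence some $t\in U_\alpha$ vanishes on $g_5^{-1}(V(s))$ iff $s\in U_{\alpha+1}$. This completes the induction.

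Finally, $U_\alpha\neq U_{\alpha+1}$ iff there is a line $L_{\xi\alpha}$, that is, iff $\alpha<\beta$. Therefore $d(R)=\omega+\beta$. $\Box$

\medskip

{\it Remark}. The bound in Theorem \ref{formula} is attained. Take $Z=K=\C$, the identity of the point $1$, and multiplication by $2$. By (\ref{finite}), the resulting admissible $\C$-algebra has infinite Ore depth.

\section{Examples}\label{EX}

The following examples delimit the remaining hypotheses of Theorem \ref{local} and Corollary \ref{classes}.

\medskip

{\bf A semilocal ring}. Let $A$ be the ring of functions in $\C(x)$ without poles at $\pm1$. Put $\phi(a):=a(-x)$ and $\varepsilon(a):=a(1)$. The triples $(A,{\rm id},\phi)$ and $(\C,\varepsilon,\varepsilon)$ define a semilocal Noetherian PI $\C$-algebra $R$ of Krull dimension one. By Lemma \ref{trivlem}, $T_0=A\setminus(x-1)A$ and $T_1=A^*$. So $Q_l(R)=R$, but $Q_{cl}(R)$ does not exist.

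\medskip

{\bf A local left Noetherian ring}. Let $A=\C[x,y]_{(x,y)}$, let $\phi(a):=a(x,xy)$, and let $\pi:A\ra A/xA$ be the natural map. The triples $(A,{\rm id},\phi)$ and $(A/xA,\pi,\pi)$ define a local left Noetherian PI $\C$-algebra $R$. Here $T_0=A\setminus xA$. The map $\phi$ sends every non-unit into $xA$, so $T_1=A^*$. Again $Q_l(R)=R$, but $Q_{cl}(R)$ does not exist.

\medskip

{\bf An order in a full linear ring}. Such orders were studied by O'Meara \cite{OM}. Let $\Lambda$ be a left Ore domain that is not right Ore, and let $D$ be its division ring of fractions. Choose nonzero $u,v\in\Lambda$ with $u\Lambda\cap v\Lambda=0$. Let $R\subseteq Q$ be the rings of countably infinite row-finite matrices over $\Lambda$ and $D$. The ring $Q$ is von Neumann regular and left self-injective.

Clearing denominators row by row, we write each element of $Q$ as $s^{-1}r$ with $r\in R$ and $s\in R\cap Q^*$ diagonal. So $R\cap Q^*$ is a regular left Ore set, and $Q\subseteq Q_l(R)$. The elements of $S_0(R)$ are therefore regular in $Q$, hence units of $Q$. Thus $Q_l(R)=Q$.

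Let $c\in R$ act on rows by $(a_1,a_2,a_3,\ldots)c=(a_1u,a_1v,a_2,a_3,\ldots)$. It is left regular, and it is right regular in $R$ because $u\Lambda\cap v\Lambda=0$. However, $c$ annihilates the column $(u^{-1},-v^{-1},0,\ldots)^T$, so $c\notin Q^*$. Hence $\CC_R\neq S_0(R)$, and $Q_{cl}(R)$ does not exist.

\end{document}
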